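\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Reduction by Stages for Weak Fields and the Sharp Thresholds for Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend reduction by stages and reconstruction in covariant Field Theory to sections with one integrable derivative, and we find how much further integrability the reconstruction needs. Consider a reduced section that is flat in the sense of distributions and whose base component is locally bounded. For a connected abelian group nothing else is required. For a group of type R it suffices that the set where the section exceeds $\lambda$ has measure $o(\lambda^{-2})$, which allows infinite energy. For an arbitrary Lie group, $o((\lambda\log\lambda)^{-2})$ suffices. In both cases, $o$ cannot be replaced by $O$ for any connected group outside the preceding class. Finally, we exhibit a flat solution of finite energy of the reduced harmonic map equations that cannot be reconstructed on any open set.
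\end{abstract}

\section{Introduction}

A variational problem with a group of symmetries can be solved in two steps. One first solves the equations induced on the quotient of the phase space, and then lifts the result. In Mechanics, Cendra, Marsden and Ratiu \cite{CMR} found a category in which this procedure can be iterated. In Field Theory the reduced equations were obtained in \cite{CRS}, \cite{CR} and \cite{EGHR}, and the corresponding category FT$\mathfrak{LP}$ is due to Berbel and Castrill\'on L\'opez \cite{BC}. They prove that a section is critical if and only if its reduction is critical, and that a reduced solution can be lifted exactly when a certain connection is flat and has trivial holonomy. Covariant reduction has since been extended to gauge symmetries \cite{CA1}, higher order Lagrangians \cite{CA2} and centered semidirect products \cite{BCR}. These works deal with smooth sections.

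The solutions produced by the calculus of variations are only Sobolev maps. For them the Frobenius theorem is not available. Moreover, the connection in question lives on the pull-back of a principal bundle $P\to P/G$ by a section $\sigma$, and this pull-back is not a bundle when $\sigma$ is discontinuous. Most of what is known concerns the case $P=X\times G$, where one has to solve $g^{-1}dg=A$ knowing that $dA+\frac12[A\wedge A]=0$. For matrix groups, Mardare did so when $A\in L^p$ with $p>\dim X$ (see \cite{Ma1}, \cite{Ma2}). For compact groups, Auckly and Kapitanski \cite{AK1} did so when $A\in L^2$, in every dimension; see also \cite{Lit} and \cite{Li}. The space $L^2$ is usually regarded as the limit of the theory, although the equation makes sense as soon as $A$ and its quadratic term are integrable. Sobolev lifts through nontrivial bundles have been studied for coverings and for the Hopf fibration, for instance in \cite{BCh} and \cite{AK2}.

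Here we prove the reduction and reconstruction theorems of \cite{BC} for weak sections, with no restriction on the Lie group, the bundle or the dimension. The section $\sigma$ may be discontinuous, but we assume that it is locally bounded, which is automatic if $P/G\to X$ has compact fibers. Reduction then holds in every class $W^{1,p}$, $p\geq 1$, under the usual growth conditions on the Lagrangian. Reconstruction depends on the group. Let $m(\lambda)$ be the measure of the set where the norm of the reduced derivative exceeds $\lambda$. We show that flatness in the sense of distributions implies the existence of local lifts under the following conditions.
\begin{center}
\begin{tabular}{ll}
Group & Condition\\ \hline
connected and abelian & none\\
type R (compact, nilpotent, Euclidean motions) & $m(\lambda)=o(\lambda^{-2})$\\
arbitrary & $m(\lambda)=o((\lambda\log\lambda)^{-2})$
\end{tabular}
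\end{center}
For every connected group and every bundle, the first line that applies is sharp, in the sense that $o$ cannot be replaced by $O$. The second line goes below $L^2$, so it improves the lemma of \cite{AK1} even for compact groups and trivial bundles. The hypotheses that we actually use are weaker than those in the table. For connected groups of type R they identify all the rearrangement invariant spaces in which reconstruction holds. For arbitrary groups they cover $L^2\log L$ and the Lorentz space $L^{2,1}$, which are optimal in their scales, but we do not obtain a description of all such spaces.

Section 2 collects the preliminaries, and section 3 treats the reduction of weak solutions. In section 4 we formulate the reconstruction condition and reduce the problem to the holonomy of rectangles. Section 5 contains the main estimate. It combines the familiar subdivision proof of the nonabelian Stokes formula (compare \cite[Appendix A]{PR}) with a Whitney decomposition of a level set of the maximal function, as in the Lipschitz truncation of \cite{AF}. The reconstruction theorem and its version by stages are proved in section 6, and their sharpness in section 7. Section 8 is devoted to an example, the harmonic maps into the hyperbolic plane.

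\section{Preliminaries}

\subsection{The category FT$\mathfrak{LP}$.} Let $X$ be a manifold of dimension $n\geq2$ with a volume form $\Vol$. An object of FT$\mathfrak{LP}(X)$ is a bundle
$$\J=J^1P\oplus(T^*X\otimes_PV)\to P,$$
where $P\to X$ is a fiber bundle and $V\to P$ is a vector bundle with a fiberwise Lie bracket, a connection $\nabla$ and a $V$-valued 2-form $\omega$ that make $TP\oplus V$ a Lie algebroid \cite[\S4]{BC}. Throughout, a Lie group $G$ acts on $\J$ in this category, freely and properly on $P$. Thus $G$ preserves the fibers of $P\to X$, and $\pi:P\to\Sigma=P/G$ is a principal bundle. A principal connection $\mathcal{A}$, with curvature $\tilde B$, gives an identification
$$\J/G\cong J^1\Sigma\oplus\big(T^*X\otimes_\Sigma(\Ad P\oplus V/G)\big).$$
The reduction of a section $s=j^1\rho\oplus\nu$ is $\bar s=j^1\sigma\oplus\bar\rho\oplus[\nu]_G$, where $\sigma=\pi\circ\rho$ and $\bar\rho=[\rho,\rho^*\mathcal{A}]_G$. We gather the first two components of any reduced section in the map
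$$a=T\sigma\oplus\bar\rho:TX\to T\Sigma\oplus\Ad P\cong TP/G,$$
which equals $[T\rho]_G$ when $\bar s$ is the reduction of $s$. A $G$-invariant form $\theta$ on $P$ is a form on the fibers of $TP/G$, so $a^*\theta$ is always defined.

We fix an invariant fiber metric on $V$ and a complete invariant Riemannian metric on $P$. The latter is obtained by adding the pull-back of a complete metric on $\Sigma$ to any invariant metric. We give $\Sigma$ the quotient metric, and we embed $P$ and $\Sigma$ isometrically as closed submanifolds of Euclidean spaces \cite{Mu}. Dilating a bump function of the ambient space yields functions $\chi_k\in C_c^\infty(P)$ with $0\leq\chi_k\leq1$, $\chi_k\to1$ and $\sup|d\chi_k|\to0$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Displacements.} A \emph{length function} on a group is a function $\Lambda\geq0$ such that $\Lambda(e)=0$, $\Lambda(g^{-1})=\Lambda(g)$ and $\Lambda(gg')\leq\Lambda(g)+\Lambda(g')$. A left invariant metric on $G$ gives the length function $\|g\|=\min\{1,\dist(e,g)\}$, where distinct components are at infinite distance. It satisfies
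\begin{equation}\label{conj}
\|kgk^{-1}\|\leq\max\{1,|\Ad_k|\}\,\|g\|.
\end{equation}

\begin{lemma}\label{disp}
Let $\tilde K\subset P$ be compact and let $K=\pi(\tilde K)$. There is a constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item If $k\in G$ and $q\in k\tilde K$, then $\|k^{-1}gk\|\leq C\dist(q,gq)$ for all $g\in G$.
\item If $q$ is joined to $\tilde K$ by a path in $\pi^{-1}(K)$ of length at most $t$, then $\|g\|\leq C\exp(Ct)\dist(q,gq)$ for all $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
By invariance we may take $k=e$ in (i). Suppose that $q_j\in\tilde K$ converge to $q$ and that $\dist(q_j,g_jq_j)/\|g_j\|\to0$. Since the action is free and proper, $g_j\to e$. A local trivialization provides an equivariant $G$-valued map $\psi$ that is Lipschitz near $q$. Hence $\|\psi(q_j)^{-1}g_j\psi(q_j)\|\leq C\dist(q_j,g_jq_j)$, which contradicts \eqref{conj}.

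For (ii), choose points $k_iq_i$, $0\leq i\leq r\leq t+1$, along the path, at consecutive distances at most 1, with $q_i\in\tilde K$, $k_0=e$ and $k_rq_r=q$. By completeness and properness, the elements $k_i^{-1}k_{i+1}$ lie in a fixed compact set. Thus $|\Ad_{k_r}|\leq C\exp(Ct)$, and we apply (i) and \eqref{conj}.
\end{proof}

\subsection{Groups of type R.} We say that $G$ is of \emph{type R} if all the eigenvalues of $\Ad_g$ have modulus one for every $g\in G$. The connected groups of type R are those of polynomial growth (\cite{Gu}, \cite{Je}). We need the following form of their standard structure.

\begin{lemma}\label{chain}
If $G$ is of type R, there are closed normal subgroups $G=H_0\supset H_1\supset\dots\supset H_r=\{e\}$ and length functions $\Lambda_i$ on $H_i$, $i<r$, such that $\Lambda_i$ vanishes exactly on $H_{i+1}$, is invariant under conjugation by $G$, and satisfies $\Lambda_i(g)\leq C\|g\|$.
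\end{lemma}
\begin{proof}
Let $H_1$ be the identity component, and continue with a strictly decreasing chain of closed connected normal subgroups of $G$ of maximal length. For $i\geq1$, the group $H=H_i/H_{i+1}$ has no proper nontrivial closed connected $G$-invariant subgroup. Looking at its radical, at the closure of its commutator subgroup and at its maximal torus, we see that $H$ is semisimple, a vector group or a torus. In each case its Lie algebra $\mathfrak h$ is a semisimple $G$-module. Indeed, in the first case the submodules are ideals, and the Killing form gives invariant complements. In the second case $\mathfrak h$ is irreducible. In the third it is the real extension of an irreducible rational module.

The image of $G$ therefore spans a semisimple subalgebra of $\mathrm{End}(\mathfrak h)$, on which the trace form is nondegenerate. Choose a basis of this algebra in the image of $G$. Since traces are bounded on that image, pairing with the basis shows that the image is bounded. Hence $\mathfrak h$ has a $G$-invariant inner product. We put $\Lambda_i(g)=\min\{1,\dist(e,gH_{i+1})\}$ for the associated left invariant metric, and $\Lambda_0=1$ outside $H_1$, $\Lambda_0=0$ on $H_1$. The bound by $C\|g\|$ holds near $e$ because $H_i$ is embedded, and elsewhere because $\Lambda_i\leq1$.
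\end{proof}

\subsection{Transport along curves.}\label{transport} Let $c(t)$ be an absolutely continuous curve in $\Sigma$, and let $b(t)\in(TP/G)_{c(t)}$ be integrable and project to $\dot c(t)$. Every point over $c(0)$ is the origin of a unique absolutely continuous curve $q(t)$ with $[\dot q]_G=b$, and this curve has length $\int|b|$. The resulting \emph{transport} $q(0)\mapsto q(1)$ is equivariant. In a trivialization $\pi^{-1}(W)=G\times W$ it is found by solving $g^{-1}\dot g=\xi$, where $\xi=\theta(b)$ and $\theta=g^{-1}dg$. If $g(0)=e$ and $\int|\xi|$ is small, then $\eta=\log g$ satisfies $\dot\eta=\xi+\frac12[\eta,\xi]+O(|\eta|^2|\xi|)$. This gives the beginning of the Magnus expansion,
\begin{equation}\label{magnus}
\log g(1)=\int_0^1\xi\,dt+\frac12\iint_{t'<t}[\xi(t'),\xi(t)]\,dt'dt+O\Big(\Big(\int_0^1|\xi|\,dt\Big)^3\Big).
\end{equation}

\section{Reduction of weak solutions}

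Let $U\subset X$ be open. A map $U\to\Sigma$ is \emph{locally bounded} if, up to null sets, it sends each compact set into a compact set.

\begin{definition}
A \emph{weak section} of $\J$ over $U$ is $s=j^1\rho\oplus\nu$, where $\rho$ is a $W^{1,1}_\loc$ section of $P$ with $\pi\circ\rho$ locally bounded, and $\nu$ is a locally integrable $V$-valued 1-form along $\rho$. A \emph{weak reduced section} is $\bar s=j^1\sigma\oplus\bar\rho\oplus[\nu]_G$, where $\sigma$ is a locally bounded $W^{1,1}_\loc$ section of $\Sigma$, and $\bar\rho$, $[\nu]_G$ are locally integrable forms along $\sigma$. They are \emph{of class $L^p$} if the norms of all their components are in $L^p_\loc$. A \emph{lift} of $\bar s$ is a weak section whose reduction is $\bar s$.
\end{definition}

These notions do not depend on the metrics or the embeddings. In fact, Sobolev maps are characterized by absolute continuity on almost every line, and any two invariant metrics are comparable over a compact subset of $\Sigma$.

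Let $Z=Y\oplus\mu$ be a section of $TP\oplus V$ with $Y$ tangent to the fibers of $P\to X$. The allowed variation of a smooth section generated by $Z$ is \cite[\S5]{BC}
\begin{equation}\label{var}
\delta\rho=Y\circ\rho,\qquad\delta\nu=\nabla_{T\rho}\mu-[\mu,\nu]+\omega(Y,T\rho).
\end{equation}
The variation of $s$ at $x$ depends only on $s(x)$, so it defines a vector field $Z^{(1)}$ on $\J$, which is affine along the fibers of $\J\to P$. If $Z$ is invariant, $Z^{(1)}$ projects to the vector field $[Z]_G^{(1)}$ of $\J/G$ by \cite[\S6]{BC}.

Let $L$ be an invariant Lagrangian on $\J$ with reduced Lagrangian $l$. We say that it has \emph{growth} $p\in[1,\infty)$ if, in affine bundle coordinates $(y,z)$ of $\J/G\to\Sigma$ and locally uniformly in $y$,
$$|\partial l/\partial y|\leq C(1+|z|)^p,\qquad|\partial l/\partial z|\leq C(1+|z|)^{p-1}.$$
By convention, every Lagrangian has growth $\infty$.

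\begin{definition}
Let $L$ have growth $p$. A weak section $s$ of class $L^p$ is a \emph{weak solution} of the Lagrange--Poincar\'e equations if
$$\int_U(Z^{(1)}L)\circ s\;\Vol=0$$
for every $Z$ as above with compact support in $P|_U$. Weak solutions for $l$ are defined in the same way in $\J/G$.
\end{definition}

For smooth sections this is the variational principle of \cite{BC}, since every compactly supported pair $(\delta\rho,\mu)$ along $\rho$ extends to such a $Z$.

\begin{proposition}\label{red}
Let $L$ have growth $p\in[1,\infty]$. A weak section of class $L^p$ is a weak solution for $L$ if and only if its reduction is a weak solution for $l$.
\end{proposition}
\begin{proof}
Along $s$, put $F_Z=Z^{(1)}L$ and define the vector field $J_Z=\langle\delta L/\delta j^1\rho,Y\rangle+\langle\delta L/\delta\nu,\mu\rangle$ on $U$. By \eqref{var}, for $\chi\in C^\infty(P)$,
\begin{equation}\label{leibniz}
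F_{\chi Z}=(\chi\circ\rho)F_Z+\langle d\chi\circ T\rho,J_Z\rangle .
\end{equation}
Let $Z$ be invariant, with $[Z]_G$ compactly supported in $\Sigma|_U$. Then $F_Z=([Z]_G^{(1)}l)\circ\bar s$ is integrable. Moreover $J_Z\in L^{p/(p-1)}$ if $1<p<\infty$, and $J_Z$ is bounded otherwise.

If $s$ is a weak solution, we test with $\chi_kZ$ and let $k\to\infty$ in \eqref{leibniz}. This gives $\int F_Z\Vol=0$, which is the reduced equation.

Conversely, the reduced equation tested with $\psi[Z]_G$, $\psi\in C_c^\infty(U)$, reads
$$\int_U\big(\psi F_Z+\langle d\psi,J_Z\rangle\big)\Vol=0.$$
By mollification it holds for every compactly supported $\psi\in W^{1,p}\cap L^\infty$. We may thus take $\psi=\chi\circ\rho$ with $\chi\in C_c^\infty(P|_U)$, and \eqref{leibniz} gives $\int F_{\chi Z}\Vol=0$. Every test section on $P|_U$ is a finite sum of sections of the form $\chi Z$.
\end{proof}

\section{The reconstruction condition}

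\begin{definition}
A weak reduced section is \emph{flat} if, for every invariant 1-form $\theta$ on $P$, the form $a^*d\theta$ is locally integrable and
\begin{equation}\label{flat}
d(a^*\theta)=a^*d\theta
\end{equation}
in the sense of distributions.
\end{definition}

Every invariant 1-form is a sum $\langle\zeta,\mathcal A\rangle+\pi^*\alpha$, where $\zeta$ is a section of $(\Ad P)^*$ and $\alpha$ is a form on $\Sigma$. For the first summand, \eqref{flat} is the pairing with $\zeta\circ\sigma$ of the reconstruction condition of \cite[\S7]{BC},
\begin{equation}\label{classical}
d^{\nabla^{\mathcal A}}\bar\rho+\tfrac12[\bar\rho\wedge\bar\rho]=\sigma^*\tilde B.
\end{equation}
For the second, it says that $\sigma^*$ commutes with $d$ on 1-forms, as for the Cartesian maps of \cite{GMS}.

By a \emph{cube} we mean an open coordinate cube $\Omega$ that is relatively compact in a chart of $U$. On it we write $f=|a|$ and $m(\lambda)=|\{f>\lambda\}|$, and we define
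$$S(\lambda)=\lambda\int(f-\lambda)_+,\qquad T(\lambda)=\int_{\{f>\lambda\}}f^2,\qquad\Phi(\lambda)=\int_0^\lambda m(t)^{1/2}dt.$$
We say that $\bar s$ satisfies one of the conditions
\begin{align}
&\liminf_{\lambda\to\infty}S(\lambda)=0,\tag{C1}\label{C1}\\
&\liminf_{\lambda\to\infty}T(\lambda)\exp(\kappa\Phi(\lambda))=0\quad\text{for every }\kappa>0,\tag{C2}\label{C2}
\end{align}
if every point lies in a cube on which that condition holds. Both conditions pass to any function bounded by a multiple of $f$, and neither depends on the coordinates. Since $S\leq T$, \eqref{C2} implies \eqref{C1}.

\begin{remark}\label{classes}\em
As $S(\lambda)=\lambda\int_\lambda^\infty m$, condition \eqref{C1} holds if $m(\lambda)=o(\lambda^{-2})$. Condition \eqref{C2} holds if $m(\lambda)=o((\lambda\log\lambda)^{-2})$, for then $T=O(1/\log\lambda)$ and $\Phi=o(\log\log\lambda)$. It holds if $f\in L^2\log L$, for then $T=O(1/\log\lambda)$ and, by the Cauchy--Schwarz inequality, $\Phi=O(\sqrt{\log\log\lambda})$. It also holds if $f\in L^{2,1}$, which means that $\Phi$ is bounded.
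\em\end{remark}

The next statement is a version of the known behavior of Jacobians slightly below the natural exponent; compare \cite{IS}.

\begin{proposition}\label{nec}
Let $s$ be a weak section whose reduction satisfies \eqref{C1}. If the $2\times2$ minors of $T\rho$ are locally integrable, then its reduction is flat.
\end{proposition}
\begin{proof}
By Lipschitz truncation \cite{AF}, on a cube there are $C\lambda$-Lipschitz maps $\rho_\lambda$ into the ambient space of $P$ that agree with $\rho$ outside a set $O$ with $\lambda^2|O|\leq CS(\lambda)$. Let $\theta$ be a compactly supported 1-form on $P$, extended with compact support to that space. For $\lambda\geq1$,
$$\|\rho_\lambda^*\theta-\rho^*\theta\|_1+\|\rho_\lambda^*d\theta-\rho^*d\theta\|_1\leq C\lambda^2|O|+C\int_O\big(|T\rho|+|{\textstyle\bigwedge^2}T\rho|\big).$$
This tends to zero along a sequence, so $d(\rho^*\theta)=\rho^*d\theta$. If $\theta$ is invariant, we apply this to $\chi_k\theta$ and use dominated convergence.
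\end{proof}

Applied to $\sigma$ and the trivial group, the proposition shows that under \eqref{C1} flatness amounts to the weak form of \eqref{classical}, once the forms $a^*d\theta$ are locally integrable.

Let $\bar s$ be any weak reduced section and let $\Omega$ be a cube. We choose Borel representatives such that $\sigma$ takes values in a compact set $K$ and almost every line of $\Omega$ parallel to a coordinate vector $\partial_i$ is \emph{good}. This means that, on that line, $\sigma$ is absolutely continuous, $f$ is integrable and $a(\partial_i)$ projects to $\partial_i\sigma$ almost everywhere. We shall freely discard further null sets of lines.

A \emph{good path} $\gamma$ is a polygonal path whose sides lie on good lines. By \S\ref{transport}, $a$ defines a transport $\tau_\gamma$ along it, which moves points along curves of length at most $\ell(\gamma)=\int_\gamma f$. Being given by ordinary differential equations, it depends measurably on the vertices. If $\gamma$ is closed and $q$ lies over its origin, then $\tau_\gamma q=gq$ for some $g\in G$. We call $g$ the \emph{holonomy} of $\gamma$ at $q$. Its conjugacy class does not depend on $q$.

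\begin{proposition}\label{lifts}
Two lifts of $\bar s$ over a connected open set differ by a constant element of $G$. If the boundary of almost every coordinate rectangle in $\Omega$ has trivial holonomy, then $\bar s$ has a lift over $\Omega$.
\end{proposition}
\begin{proof}
A lift is determined by $\rho$, since $[\nu]_G$ has exactly one representative along $\rho$. Two lifts are related by $\rho'=g\rho$ with $g$ measurable. By uniqueness of transport, $g$ is constant on almost every coordinate line, hence constant almost everywhere in each cube.

For the existence, consider the box with opposite vertices $y,x\in\Omega$. By Fubini's theorem, for almost every $(y,x)$ its edges are good and its two-dimensional faces have trivial holonomy. The transport from $y$ to $x$ is then the same along the $n!$ monotone edge paths $\gamma$, and $\ell(\gamma)$ is an integrable function of $(y,x)$. Fix $y$ such that the former property holds for almost every $x$ and $\ell(\gamma)$ is integrable in $x$. Fix $q$ over $\sigma(y)$ and put $\rho(x)=\tau_\gamma q$. Then $\rho$ is integrable and $\pi\circ\rho=\sigma$. Using a path whose last side is parallel to $\partial_i$, we see that on almost every line in that direction $\rho$ agrees almost everywhere with an absolutely continuous curve whose velocity has class $a(\partial_i)$. Hence $\rho\in W^{1,1}$ and $[T\rho]_G=a$.
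\end{proof}

Suppose that $U$ is connected and that $\bar s$ has lifts near every point. They form a locally constant sheaf, on whose stalks $G$ acts simply transitively. As in \cite{AK1}, we call its monodromy $\pi_1(U)\to G$, defined up to conjugation, the \emph{holonomy of} $\bar s$. It is trivial exactly when $\bar s$ has a lift over $U$.

\section{An estimate for the holonomy}

In this section $\bar s$ is flat, and $\Omega$ and $K$ are as above. We cover $K$ by finitely many open sets $W_j$, each relatively compact in a trivializing open set. Let $\theta_j$ be an invariant $\mathfrak g$-valued form on $P$ that equals $g^{-1}dg$ over $W_j$, and put $A^j=a^*\theta_j$. By flatness, $dA^j=a^*d\theta_j$ and the function $b=\sum_j|dA^j|$ is integrable. The Maurer--Cartan equation gives
\begin{equation}\label{MC}
dA^j+\tfrac12[A^j\wedge A^j]=0\quad\text{on }\sigma^{-1}(W_j).
\end{equation}

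Fix a countable family of invariant 1-forms $\theta$ containing the components of the $\theta_j$. For each of them, a sequence of mollifications of $a^*\theta$ converges in $L^1$ on almost every coordinate line, and their differentials converge to $a^*d\theta$ in $L^1$ on almost every coordinate plane of $\Omega$. We discard the exceptional lines. A plane is \emph{good} if it is not exceptional, $f$ is integrable on it and almost all of its coordinate lines are good. For a closed good path $\gamma$ in a good plane, with winding number $\iota_\gamma$, the Stokes formula passes to the limit:
\begin{equation}\label{stokes}
\int_\gamma a^*\theta=\int\iota_\gamma\,a^*d\theta.
\end{equation}

Let $\delta(\gamma)$ be the largest value of $\dist(q,\tau_\gamma q)$ when the origin runs through the vertices of $\gamma$. It depends neither on the point $q$ over the origin nor on the orientation. We claim that
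\begin{equation}\label{crude}
\delta(\gamma)\leq C\Big(\ell(\gamma)^2+\int|\iota_\gamma|\,b\Big).
\end{equation}
Indeed, if $\ell(\gamma)$ is smaller than a suitable constant, then $\sigma(\gamma)$ lies in some $W_j$. In that trivialization the displacement is at most $C|\log g(1)|$, and \eqref{magnus} and \eqref{stokes} give the claim. Otherwise it follows from $\delta(\gamma)\leq\ell(\gamma)$.

Now let $R$ be a closed rectangle with good sides in a good plane. After an affine change of coordinates, $R$ is the unit square. We restrict $f$ and $b$ to $R$ and extend them by zero to $\R^2$. Let $Mf$ be the uncentered maximal function over open squares, and put
$$O_\lambda=\{Mf>2\lambda\},\qquad\vartheta(r)=\sup\Big\{\int_If:\ I\subset\partial R\text{ measurable},\ |I|\leq r\Big\}.$$
The function $\vartheta$ is continuous and subadditive, and $\vartheta(0)=0$. Since $Mf\leq\lambda+M((f-\lambda)_+)$, the maximal inequality gives
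\begin{equation}\label{weak}
|O_\lambda|\leq\frac C\lambda\int_R(f-\lambda)_+.
\end{equation}
We define
$$\varepsilon(\lambda)=\lambda^2|O_\lambda|+\int_{O_\lambda}b+\vartheta(|O_\lambda|^{1/2}),\qquad D(\lambda)=1+\int_0^\lambda|\{Mf>t\}|^{1/2}dt.$$
In what follows $\lambda\geq1$ is so large that $|O_\lambda|<1$, and $h$ runs through the numbers $2^{-k}$, $k\geq1$. Constants may depend on $R$ and $\bar s$, but not on $\lambda$ or $h$.

\begin{proposition}\label{graph}
For each $\lambda$ and $h$ there is a partition of $R$ into finitely many squares, and a good path $\gamma_E$ in $R$ for each edge $E$ of the resulting graph, with the following properties.
\begin{enumerate}[(i)]
\item The paths fit together at the vertices, and those of the boundary edges compose to $\partial R$.
\item The closed paths $\gamma_Q$ associated with the squares $Q$ satisfy
$$\limsup_{h\to0}\sum_Q\delta(\gamma_Q)\leq C\varepsilon(\lambda).$$
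\item Any two vertices are joined by a chain of edges with $\sum\ell(\gamma_E)\leq C_0D(\lambda)$, for a constant $C_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The partition.} Write $r_Q$ for the side of a closed square $Q$ and $cQ$ for its concentric dilate. Starting with $R$, we divide a square into four whenever $r_Q>h$ and $3Q\not\subset O_\lambda$. We call the final squares \emph{cells}.

The sides of two cells that touch have ratio at most 2. In fact, if $r_{Q'}\leq r_Q/4$, then $3Q\subset O_\lambda$ and $3Q$ contains the triple of the parent of $Q'$, which therefore would not have been divided. Consequently, each cell has at most eight vertices on its boundary, and the squares $2Q\cap R$ have bounded overlap. The triple of the parent of a cell contains a point where $Mf\leq2\lambda$, so
\begin{equation}\label{average}
f_Q:=r_Q^{-2}\int_{2Q}f\leq C\min\{\lambda,Mf(y)\}\qquad\text{for all }y\in Q.
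\end{equation}

\emph{The paths.} Consider the integrable vector-valued function $w=(\sigma,(A^j)_j)$ on $R$. Let $w_Q$ be its mean over $Q$, and let $u_Q=|w-w_Q|$ on $R$, extended by zero. For a vertex $v$, let $r_v$ be the least side of a cell containing it. We replace $v$ by a point $v'$, moving each coordinate by at most $r_v/4$. A coordinate equal to 0 or 1 is not moved. Any other coordinate is chosen so that the line $I$ on which it is constant is good and
\begin{equation}\label{select}
\int_{I\cap2Q}u\leq\frac C{r_Q}\int_{2Q}u\qquad\text{for }u\in\{f,u_Q\}\text{ and all cells }Q\ni v.
\end{equation}
This is possible by Chebyshev's inequality, since there are at most eight conditions and $r_v\geq r_Q/2$.

For an edge $E$ from $v_1$ to $v_2$, let $\gamma_E$ join $v_1'$ to $v_2'$ by a horizontal segment followed by a vertical one. We use the reversed path for the opposite orientation. Then (i) holds. The path $\gamma_Q$ lies in $2Q\cap R$, has at most sixteen sides, and has Euclidean length comparable to $r_Q$. Its winding number is bounded and supported in $2Q\cap R$. By \eqref{select},
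\begin{equation}\label{length}
\ell(\gamma_Q)\leq C(r_Qf_Q+\beta_Q),\qquad\beta_Q=\int_{2Q\cap\partial R}f.
\end{equation}
Here $\sum_Q\beta_Q\leq C$, and $\beta_Q=0$ unless $Q$ touches $\partial R$. From \eqref{crude} and \eqref{average} we obtain
\begin{equation}\label{cell}
\delta(\gamma_Q)\leq C\Big(\lambda^2r_Q^2+\beta_Q^2+\int_{2Q}b\Big).
\end{equation}

\emph{Proof of (ii).} Call a cell \emph{regular} if it has side $h$ and does not touch $\partial R$. Every other cell either satisfies $3Q\subset O_\lambda$, or has side $h$ and touches $\partial R$. In both cases $\beta_Q\leq C\vartheta(|O_\lambda|^{1/2}+h)$. Summing \eqref{cell}, we find that the cells that are not regular contribute at most $C\varepsilon(\lambda)+o(1)$ as $h\to0$.

Let $\Delta_h$ be equal to $h^{-2}\delta(\gamma_Q)$ on each regular cell $Q$ and to zero elsewhere. We must show that $\int\Delta_h\to0$. By \eqref{cell}, $\Delta_h(x)$ is bounded by $C\lambda^2$ plus a constant times the mean of $b$ on the disc of radius $3h$ about $x$. These functions are uniformly integrable, so it is enough to prove that $\Delta_h\to0$ almost everywhere.

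Let $x$ be a Lebesgue point of $w$ and of all the $dA^j$ in the interior of $R$, and let $Q\ni x$ be regular. By \eqref{select},
\begin{equation}\label{leb}
\int_{\gamma_Q}|w-w(x)|=o(h).
\end{equation}
Choose $j$ with $\sigma(x)\in W_j$. By \eqref{leb}, some point of $\sigma(\gamma_Q)$ is at distance $o(1)$ from $\sigma(x)$. As $\ell(\gamma_Q)\leq C\lambda h$, the whole curve lies in $W_j$ for small $h$. We apply \eqref{magnus} in this trivialization, with $A=A^j$ and any vertex as origin. By \eqref{stokes}, its first term is
$$\Big(\int\iota_{\gamma_Q}\Big)dA(x)(\partial_1,\partial_2)+o(h^2).$$
By \eqref{leb}, in the second term we may replace $A$ by the constant form $A(x)$, with an error $o(h^2)$. That term then becomes
$$\frac12\Big(\int_{\gamma_Q}x_1dx_2-x_2dx_1\Big)[A_1(x),A_2(x)]=\Big(\int\iota_{\gamma_Q}\Big)[A_1(x),A_2(x)].$$
The two main terms cancel by \eqref{MC}, and the remainder is $O(\lambda^3h^3)$. Hence $\delta(\gamma_Q)=o(h^2)$, as required.

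\emph{Proof of (iii).} Let $x,x'$ be vertices and let $y\in R$. The boundaries of the cells that meet $[x,y]\cup[y,x']$ form a connected subgraph containing $x$ and $x'$. The set of $y\in R$ such that $[x,y]$ meets a given cell $Q$ has measure at most $Cr_Q/(r_Q+\dist(x,Q))$. We average over $y$ and use \eqref{length} and \eqref{average}. This yields a chain for which $\sum\ell(\gamma_E)$ is at most
$$C+C\sup_x\sum_Q\frac{r_Q^2f_Q}{r_Q+\dist(x,Q)}\leq C+C\sup_x\int_R\frac{\min\{\lambda,Mf(y)\}}{|x-y|}\,dy.$$
The integral of $|x-y|^{-1}$ over a planar set $O$ is at most $C|O|^{1/2}$. Decomposing the numerator into level sets, we get the bound $C_0D(\lambda)$.
\end{proof}

It remains to multiply the holonomies of the cells. This requires conjugating them, and the next lemma shows that the chains in (iii) suffice for that purpose. Fix a point $q_0$ over the image by $\sigma$ of a corner of $R$, and let $g_R$ be the holonomy of $\partial R$ at $q_0$.

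\begin{lemma}\label{tree}
Let $H$ be a normal subgroup of $G$ containing the holonomies of all closed good paths in $R$, and let $\Lambda$ be a length function on $H$. Suppose that $\Lambda(g)\leq B\dist(q,gq)$ for all $g\in H$ and all $q$ joined to $q_0$ by a path in $\pi^{-1}(K)$ of length at most $C_0D(\lambda)$. Then $\Lambda(g_R)\leq CB\varepsilon(\lambda)$.
\end{lemma}
\begin{proof}
In the graph of Proposition \ref{graph}, take a spanning tree of shortest chains from the chosen corner, for the weights $\ell(\gamma_E)$. Transporting $q_0$ along the tree gives a point $q_v$ for each vertex, and the hypothesis applies to these points by (iii). For an edge $E$ from $v_1$ to $v_2$, define $g_E$ by $\tau_{\gamma_E}q_{v_1}=g_Eq_{v_2}$. Then $g_E$ is the holonomy of a closed good path, so $g_E\in H$, and $g_E=e$ on the tree. By equivariance, the ordered product of the $g_E$ along a closed chain starting at $v$ is its holonomy at $q_v$. For the boundary of a cell $Q$, the value of $\Lambda$ on this product is thus at most $B\delta(\gamma_Q)$.

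The edges outside the tree are dual to a spanning tree of the dual graph, which we root at the unbounded face. Let $E(Q)$ be the edge that separates a cell $Q$ from its parent in this dual tree. Reading $\partial Q$ from $E(Q)$, we get
$$\Lambda(g_{E(Q)})\leq B\delta(\gamma_Q)+\sum_{Q'\text{ child of }Q}\Lambda(g_{E(Q')}).$$
The edges of $\partial R$ outside the tree are the edges $E(Q)$ of the children of the root. Adding these inequalities gives $\Lambda(g_R)\leq B\sum_Q\delta(\gamma_Q)$, and we let $h\to0$.
\end{proof}

\section{Reconstruction of weak solutions}

\begin{theorem}\label{main}
Let $G$ act freely and properly on an object $\J$ of \emph{FT}$\mathfrak{LP}(X)$, and let $\bar s$ be a flat weak reduced section over a connected open set $U$. Assume one of the following:
\begin{enumerate}[(a)]
\item $G$ is connected and abelian;
\item $G$ is of type R and $\bar s$ satisfies \eqref{C1};
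\item $\bar s$ satisfies \eqref{C2}.
\end{enumerate}
Then $\bar s$ has lifts near every point. It has a lift over $U$ if and only if its holonomy is trivial, and in that case its lifts form one orbit of $G$. If $L$ is an invariant Lagrangian of growth $p$ and $\bar s$ is a weak solution for $l$, then its lifts are weak solutions for $L$.

Conversely, let $s$ be a weak solution for $L$ such that the $2\times2$ minors of $T\rho$ are locally integrable. If its reduction satisfies \eqref{C1}, then this reduction is a flat weak solution for $l$ with trivial holonomy.
\end{theorem}
\begin{proof}
By Propositions \ref{red}, \ref{nec} and \ref{lifts}, we only need to show that $g_R=e$ for almost every rectangle $R$ in almost every coordinate plane of a small cube $\Omega$. In each application of Lemma \ref{disp}, $\tilde K$ is a compact set that contains $q_0$ and projects onto $K$.

\emph{Case (b).} By Fatou's lemma, the restriction of $f$ to almost every plane satisfies \eqref{C1}. Fix a good plane with this property, and take the groups $H_i$ of Lemma \ref{chain}. We prove by induction that the holonomies of all rectangles with good sides in this plane lie in $H_i$. This is clear for $i=0$.

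Assume it for some $i<r$. A closed good path is a product of conjugates of rectangles of the grid formed by its lines, so its holonomy also lies in $H_i$. By Lemmas \ref{disp}(i) and \ref{chain}, for $g\in H_i$ and $q\in k\tilde K$,
$$\Lambda_i(g)=\Lambda_i(k^{-1}gk)\leq C\dist(q,gq).$$
Lemma \ref{tree} therefore gives $\Lambda_i(g_R)\leq C\varepsilon(\lambda)$ for all large $\lambda$. By \eqref{weak} and \eqref{C1}, $\lambda^2|O_\lambda|$ tends to zero along a sequence, and hence so does $\varepsilon(\lambda)$. Thus $g_R\in H_{i+1}$. At the end of the chain, $g_R=e$.

\emph{Case (c).} We first check that \eqref{C2} passes to almost every plane. Denote by $T_y,\Phi_y$ the functions associated with the plane whose transverse coordinates are $y$. Then $\int T_y\,dy=T$ and, by the Cauchy--Schwarz inequality, $\int\Phi_y\,dy\leq C\Phi$. Choose $\lambda_k\to\infty$ with $T(\lambda_k)\exp(4^k\Phi(\lambda_k))\leq4^{-k}$. By the Borel--Cantelli lemma, for almost every $y$ and all large $k$,
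$$T_y(\lambda_k)\leq2^kT(\lambda_k),\qquad\Phi_y(\lambda_k)\leq2^k\Phi(\lambda_k).$$
These inequalities imply \eqref{C2} on that plane.

Since $f\in L^2$, we may assume that it is square integrable on all good lines. Let $R$ be a rectangle with good sides in a good plane that satisfies \eqref{C2}, and let $m,T,\Phi$ now refer to $f|_R$. By \eqref{weak}, $\lambda^2|O_\lambda|\leq CT(\lambda)$. As $b\leq Cf^2$, we also have $\int_{O_\lambda}b\leq C(\lambda^2|O_\lambda|+T(\lambda))$. Finally, $\vartheta(r)\leq Cr^{1/2}$. Hence
\begin{equation}\label{eps}
\varepsilon(\lambda)\leq CT(\lambda)^{1/4}.
\end{equation}
The maximal inequality also gives
$$|\{Mf>t\}|\leq\frac Ct\int_{t/2}^\infty m\leq C\sum_{k\geq-1}2^km(2^kt).$$
Since $m(t)^{1/2}\leq\|f\|_2/t$, we have $\Phi(2^k\lambda)\leq\Phi(\lambda)+|k|\,\|f\|_2$. Therefore
\begin{equation}\label{D}
D(\lambda)\leq1+C\sum_{k\geq-1}2^{-k/2}\Phi(2^k\lambda)\leq C(1+\Phi(\lambda)).
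\end{equation}
By Lemma \ref{disp}(ii), we can apply Lemma \ref{tree} with $H=G$, $\Lambda=\|\cdot\|$ and $B=C\exp(CD(\lambda))$. Together with \eqref{eps} and \eqref{D}, it gives
$$\|g_R\|\leq C\big(T(\lambda)\exp(C\Phi(\lambda))\big)^{1/4}$$
for all large $\lambda$. By \eqref{C2}, $g_R=e$.

\emph{Case (a).} Here $\mathcal A$ is an invariant form, $\tilde B$ is a closed $\mathfrak g$-valued form on $\Sigma$ with periods in $\ker\exp$, and $d\mathcal A=\pi^*\tilde B$. We add to the countable family used in \eqref{stokes} the components of $\mathcal A$ and the pull-backs of the polynomial 1-forms with rational coefficients of the ambient space of $\Sigma$.

Let $R$ have good sides and lie in a good plane, and let $c=\sigma|_{\partial R}$. The $2\times 2$ minors of $T\sigma$ are integrable on $R$, and up to a null set $R$ is a countable union of sets on which $\sigma$ is Lipschitz. Hence $\mathsf T(\alpha)=\int_R\sigma^*\alpha$ defines an integer rectifiable 2-current with compact support in $\Sigma$. By \eqref{stokes} and the density of polynomial forms, $\partial\mathsf T=c$, so $\mathsf T$ is an integral current. Integral currents compute singular homology \cite{FF}. Therefore $c$ bounds a Lipschitz singular chain $\mathsf S$ with integer coefficients, and $(\mathsf T-\mathsf S)(\tilde B)$ is a period of $\tilde B$. The holonomy of $\mathcal A$ along $c$ is $\exp(-\mathsf S(\tilde B))$. Using \eqref{stokes} for $\mathcal A$, we conclude that
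$$g_R=\exp\Big(\int_{\partial R}\bar\rho-\mathsf S(\tilde B)\Big)=\exp\big((\mathsf T-\mathsf S)(\tilde B)\big)=e.$$
This completes the proof.
\end{proof}

A smooth reduced section is of class $L^\infty$ and satisfies \eqref{C2}, and by uniqueness its lifts are the classical ones. Thus the theorem of \cite[\S7]{BC} is the smooth case of Theorem \ref{main}.

Let now $N$ be a closed normal subgroup of $G$. With the connections defined by the metric, $G/N$ acts on the object $\J/N$, and the quotient is identified with $\J/G$ (see \cite[\S6]{BC}). The threshold for undoing the last stage of the reduction depends only on $G/N$.

\begin{corollary}\label{stages}
Let $\bar s$ be a flat weak solution in $\J/G$. It is locally the reduction of a weak solution in $\J/N$ if $G/N$ is connected and abelian, if $G/N$ is of type R and \eqref{C1} holds, or if \eqref{C2} holds. Under the hypotheses of Theorem \ref{main}, such an intermediate solution exists over $U$ if and only if the holonomy of $\bar s$ takes values in $N$.
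\end{corollary}
\begin{proof}
Invariant forms on $P/N$ pull back to invariant forms on $P$, and the projection $TP/G\to T(P/N)/(G/N)$ does not increase norms. Hence flatness, \eqref{C1} and \eqref{C2} are inherited, and Theorem \ref{main} applies to the action of $G/N$. If $\bar s$ has local lifts to $\J$, they project to local lifts to $\J/N$. By uniqueness, the sheaf of the latter is the quotient by $N$ of the sheaf of the former. Its monodromy is therefore the holonomy of $\bar s$ modulo $N$.
\end{proof}

\section{Sharpness of the thresholds}

Let $\Omega$ be a small cube centered at the origin of any chart of $X$, and let $(r,\varphi)$ be polar coordinates in the first two variables. The two constructions below are modeled on known examples. The first is a commutator singularity, as in the theory of Cartesian currents \cite{GMS}. The second is the cusp of finite energy associated with a unipotent monodromy; see for instance \cite{JZ}.

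\begin{proposition}\label{sharp}
Let $G$ be connected and act freely and properly on any object $\J$.
\begin{enumerate}[(i)]
\item If $G$ is not abelian, there is a flat weak reduced section over $\Omega$ with $f\leq C/r$ that has no lift near the origin.
\item If $G$ is not of type R, there is such a section with $f\leq C/(r\log(1/r))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a smooth section $\rho_0$ of $P$ near $\bar\Omega$ and put $\nu=0$. In both cases we find a smooth $G$-valued function $\gamma(r,\varphi)$, for $r>0$ and $\varphi\in\R$, such that $\gamma(r,\varphi+2\pi)=g_0\gamma(r,\varphi)$ with $g_0\neq e$. The multivalued section $\gamma\rho_0$ then has a single-valued reduction, with smooth $\sigma$ and $f\leq C(1+|A|)$, where $A=\gamma^{-1}d\gamma$. Off the axis, its local lifts are the translates of the branches of $\gamma\rho_0$, so there is no lift near the origin. In a local trivialization in which $\rho_0=(e,\sigma)$, flatness means that $dA+\frac12[A\wedge A]=0$ across the axis, with $[A\wedge A]$ locally integrable.

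For (i), choose $\xi_1,\xi_2\in\mathfrak g$ whose exponentials do not commute. Let $\eta(\varphi)$ be a smooth $2\pi$-periodic parametrization, starting at $0$, of the boundary of the parallelogram they span. Solve $\gamma^{-1}\gamma'=\eta'$ with $\gamma(0)=e$. Then $g_0$ is the commutator of the two exponentials. The form $A$ is the differential of the $W^{1,1}$ function $\eta(\varphi)$, so $dA=0$. Moreover $[A\wedge A]=0$ and $|A|\leq C/r$.

For (ii), there are $g\in G$, $\xi\neq0$ and $\kappa>0$ such that $|\Ad_{g^{-k}}\xi|\leq C\exp(-\kappa k)$ for $k\geq0$. Rescaling $\xi$, we may assume that $g_0=\exp(2\pi\xi)\neq e$. Take a smooth curve $c$ in $G$ with $c(t+1)=gc(t)$, and put
$$\gamma=\exp(\varphi\xi)\,c(t),\qquad t=\kappa^{-1}\log\log(1/r).$$
Then $A=\Ad_{c(t)^{-1}}\xi\,d\varphi+c^{-1}\dot c\,dt$. As $c^{-1}\dot c$ is periodic and $|\Ad_{c(t)^{-1}}\xi|\leq C\exp(-\kappa t)$, we get $|A|\leq C/(r\log(1/r))$. In particular $A\in L^2$. The Maurer--Cartan equation holds off the axis. To extend it, multiply a test form by a cutoff that passes from 0 to 1 between $r=\epsilon$ and $r=2\epsilon$. The gradient of the cutoff is bounded in $L^2$, so the error is at most $C\|A\|_{L^2(r<2\epsilon)}$, which tends to zero.
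\end{proof}

These sections have $m(\lambda)=O(\lambda^{-2})$ and $m(\lambda)=O((\lambda\log\lambda)^{-2})$ respectively, which proves the sharpness of the table in the introduction. The second one also belongs to $L^2\log^\alpha L$ for all $\alpha<1$ and to $L^{2,q}$ for all $q>1$, so the other two spaces of Remark \ref{classes} are optimal in their scales. Both sections are weak solutions for $L=0$. For groups of type R we obtain a complete answer.

\begin{corollary}
Let $G$ be connected, nonabelian and of type R, and let $\mathcal Y$ be a rearrangement invariant Banach function space on $\Omega$. Every flat weak reduced section with $f$ locally in $\mathcal Y$ has lifts near every point if and only if $1/r\notin\mathcal Y$.
\end{corollary}
\begin{proof}
If $1/r\in\mathcal Y$, we use Proposition \ref{sharp}(i). If some flat section with $f$ locally in $\mathcal Y$ has no lift near a point, then \eqref{C1} fails on a small cube around it. Let $f_0\in\mathcal Y$ be the restriction of $f$ to this cube, extended by zero. There is $c>0$ such that $\int(f_0-\lambda)_+\geq c\min\{1,1/\lambda\}$ for all $\lambda>0$. On the other hand, $\int_\Omega(\epsilon/r-\lambda)_+\leq C\min\{\epsilon,\epsilon^2/\lambda\}$. For small $\epsilon$, the function $\epsilon/r$ is thus majorized by $f_0$ in the order of Hardy, Littlewood and P\'olya. Hence it belongs to $\mathcal Y$ by \cite[Chapter 2, \S4]{BS}.
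\end{proof}

\section{Harmonic maps into the hyperbolic plane}

We end by showing that the failure of reconstruction occurs for the Dirichlet Lagrangian, and that it need not be confined to isolated singularities. Let $X=\R^2$, $V=0$ and $P=X\times\mathbb H^2$, where $\mathbb H^2=\{(u,y):y>0\}$. The group $G$ of orientation preserving affine maps of the line acts simply transitively on $\mathbb H^2$, and it is not of type R. Here $\Sigma=X$, and a reduced section is a pair of 1-forms $(\alpha,\beta)$ on $X$, which stand for $dy/y$ and $du/y$. Flatness means that
\begin{equation}\label{exflat}
d\alpha=0,\qquad d\beta+\alpha\wedge\beta=0.
\end{equation}
The Lagrangian of harmonic maps reduces to $l=\frac12(|\alpha|^2+|\beta|^2)$, which has growth 2. The allowed variations are $\delta\alpha=d\psi_1$ and $\delta\beta=d\psi_2+\psi_2\alpha-\psi_1\beta$. The Lagrange--Poincar\'e equations are therefore
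\begin{equation}\label{exLP}
\dive\alpha=-|\beta|^2,\qquad\dive\beta=\langle\alpha,\beta\rangle.
\end{equation}
The following construction uses the singular solutions of $-\Delta v=|\nabla v|^2$ studied in \cite{ADP}.

\begin{proposition}
On a disc, equations \eqref{exflat} and \eqref{exLP} have weak solutions of arbitrarily small $L^2$ norm that have no lift over any nonempty open set.
\end{proposition}
\begin{proof}
Let $U$ be a disc of radius $1/2$, let $(z_j)_{j\geq1}$ be a dense sequence in it, and let $\epsilon_j=4^{-j}\epsilon$. Put
$$y=1+\sum_j\epsilon_j\log\frac1{|x-z_j|},\qquad\alpha=\frac{dy}y,\qquad\beta=\alpha_2\,dx_1-\alpha_1\,dx_2.$$
For this choice of $\beta$, the four equations reduce to $d\alpha=0$ and $\dive\alpha=-|\alpha|^2$. Both $\alpha$ and the forms defined by the partial sums of $y$ are dominated by
$$\sum_j\frac{\epsilon_j}{|x-z_j|\,\big(1+\epsilon_j\log(1/|x-z_j|)\big)}.$$
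The $L^2$ norm of this function is at most $\sum_j(2\pi\epsilon_j)^{1/2}=(2\pi\epsilon)^{1/2}$. A partial sum is harmonic away from its poles, so the equations hold there, and they extend across the poles by the cutoff argument of Proposition \ref{sharp}. By dominated convergence in $L^2$, they hold for $\alpha$.

Suppose that $(u,\tilde y)$ is a lift over a disc in $U$. Then $\tilde y=cy$ for a constant $c>0$. The function $u$ is absolutely continuous on almost every line, with $du=c(\partial_2y\,dx_1-\partial_1y\,dx_2)$. This form is integrable, so $u\in W^{1,1}_\loc$ and the form is closed. Hence $y$ is harmonic on that disc, which is false because the disc contains some $z_j$.
\end{proof}

With a single pole we obtain a flat weak solution with $m(\lambda)=O((\lambda\log\lambda)^{-2})$ and no lift near the pole. The last threshold is thus attained by a solution of the reduced harmonic map equations.

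This solution also shows where reconstruction by stages stops. Let $N\subset G$ be the subgroup of translations. The quotient $G/N$ is abelian, so Corollary \ref{stages} undoes one stage and recovers $y$. The resulting section of $\J/N$ is smooth off the pole and has finite energy, so it satisfies \eqref{flat} for all $N$-invariant forms with compact support in $P/N$. It has no lift, although $N$ is abelian. Its base component $y$ is unbounded, and therefore the local boundedness of $\sigma$ cannot simply be removed from Theorem \ref{main}.

\end{document}
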